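# Exact compatibility conditions for binary outcomes with nested exchangeable correlation at any number of levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we determine which intraclass correlations can occur for binary outcomes with a common prevalence in a balanced nested design with any number of levels. For general correlation matrices this realizability problem is NP-complete. To our knowledge, a closed-form answer for nested exchangeable matrices was known only with a single correlation parameter. We prove that two classical necessary conditions are jointly sufficient. The correlation matrix must be positive semidefinite, and the integrality bound of Yamada and Prentice must hold on every subdesign that keeps either all units or one unit at each level. In general, none of the resulting inequalities can be omitted. Every compatible set of correlations is attained by a short mixture of explicit distributions. In particular, a nonnegative positive semidefinite nested exchangeable matrix is compatible with every prevalence, whether or not a random effects model can produce it. We also give exact conditions for counts, for infinite hierarchical lattices, and for mean absolute differences under any marginal distribution with a finite mean. The criterion can fail for unbalanced or crossed designs.

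**Key words:** Correlated binary data; Design effect; Eigenvalues; Intraclass correlation; Realizability.

## 1 Introduction

Binary outcomes in health services research are often collected in a hierarchy, such as patients within physicians within hospitals. A marginal model describes such data by a prevalence and one intraclass correlation coefficient (ICC) for each level of clustering. These parameters drive sample size calculations and simulation studies for multilevel trials (Teerenstra et al., 2010; Wang et al., 2022). However, a positive definite matrix need not be the correlation matrix of any binary vector with the stated prevalence. One therefore needs to know which parameter values describe an actual distribution.

This question is called the compatibility problem in statistics (Chaganty and Joe, 2006; Embrechts et al., 2016). In statistical physics and geostatistics it is called the realizability problem (Kuna et al., 2007; Emery et al., 2026). It is NP-complete for unstructured matrices (Pitowsky, 1991), so explicit answers can be expected only for structured families.

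The exchangeable family is understood: besides the upper bound of one, the only restriction comes from the cluster total being an integer (Yamada, 1961; Prentice, 1986; Shyamalkumar and Tao, 2020). Beyond that case, Shyamalkumar and Tao (2020) used symmetry to shrink the underlying linear program for several parametric families. Hofert and Koike (2019) studied dimension reduction for block and hierarchical matrices of rank correlations. The algorithms of Emrich and Piedmonte (1991) and Qaqish (2003) establish compatibility when they succeed, but their failure does not rule it out. Table 1 summarizes the closest work. We are not aware of closed-form necessary and sufficient conditions for nested exchangeable matrices of arbitrary size with two or more ICCs.

**Table 1.** Conditions for the compatibility of binary outcomes with a correlation matrix.

| Reference | Structure | Type of result |
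|---|---|---|
| Prentice (1986); Shyamalkumar and Tao (2020) | Exchangeable, one ICC | Exact |
| Qaqish (2003) | General | Sufficient, by construction |
| Chaganty and Joe (2006) | Low dimensions and special structures | Exact |
| Kuna et al. (2007) | General | Necessary; sufficient at low density |
| Wang et al. (2022) | Nested, three ICCs | Positive definiteness |
| This article | Balanced nested, any number of ICCs | Exact, by construction |

We solve the problem for balanced nested designs of any depth. With $d$ ICCs, the compatible region is given by $d$ eigenvalue inequalities and $2^d-1$ lower bounds on design effects, whatever the cluster size. Necessity of these conditions is classical, and our contribution is their sufficiency. The proof works in eigenvalue coordinates. There, every vertex of the region is produced by ranking the observations lexicographically, with the levels taken in a suitable order.

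Section 2 introduces the notation, Section 3 states the results, and Section 4 gives two numerical applications. The proofs are in the Appendices.

## 2 Nested exchangeable correlation and subdesigns

Fix integers $d\ge1$ and $n_1,\dots,n_d\ge2$, and write $[d]=\{1,\dots,d\}$. The observations $Y_x$ in one cluster are indexed by

$$x=(x_1,\dots,x_d)\in\Omega=\prod_{r=1}^d\{0,\dots,n_r-1\}.$$

A *level-$r$ unit* is a set of indices with a given value of $(x_{r+1},\dots,x_d)$. It contains $n_r$ units of level $r-1$ and $m_r=n_1\cdots n_r$ observations. Single observations have level 0, with $m_0=1$. The cluster has level $d$ and size $m=m_d$. A four-level trial thus corresponds to $d=3$.

Two distinct indices *meet at level $r$* if $r$ is the largest coordinate in which they differ. We call $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_d)$ *compatible* with $p\in(0,1)$ if there are binary variables $(Y_x)$ such that

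(i) $\mathrm E(Y_x)=p$ for every $x$;

(ii) $\mathrm{corr}(Y_x,Y_{x'})=\alpha_r$ whenever $x$ and $x'$ meet at level $r$.

Let $\mathbf P_s$ be the orthogonal projection that averages over level-$s$ units, and put $\mathbf P_{d+1}=\mathbf 0$, $\alpha_0=1$ and $\alpha_{d+1}=0$. The matrix specified by (ii) is

$$\mathbf R=\sum_{s=0}^d m_s(\alpha_s-\alpha_{s+1})\mathbf P_s .$$

On the range of $\mathbf P_{r-1}-\mathbf P_r$, the projection $\mathbf P_s$ is the identity for $s<r$ and zero for $s\ge r$. The eigenvalues of $\mathbf R$ are therefore

$$\lambda_r=1+\sum_{s=1}^{r-1}(n_s-1)m_{s-1}\alpha_s-m_{r-1}\alpha_r,\qquad r=1,\dots,d+1. \tag{1}$$

This is the usual decomposition into analysis-of-variance strata. For $d=3$, Equation (1) is the eigenvalue theorem of Wang et al. (2022), who also identify $\lambda_{d+1}$ as the design effect of the cluster.

We need the design effects of smaller designs inside the cluster. For $B\subseteq[d]$, define the *subdesign*

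$$\Omega_B=\{x\in\Omega:x_r=0\text{ for all }r\notin B\}.$$

It keeps all $n_r$ subunits of a retained level-$r$ unit if $r\in B$, and one subunit otherwise. Its size is $N_B=\prod_{r\in B}n_r$. Write $N_B^{<r}$ and $N_B^{>r}$ for the same product restricted to levels below and above $r$. Empty products equal one.

For $r\in B$, each member of $\Omega_B$ meets $(n_r-1)N_B^{<r}$ other members at level $r$. Hence the total $T_B=\sum_{x\in\Omega_B}Y_x$ has variance $N_B\,p(1-p)D_B$, where

$$D_B=1+\sum_{r\in B}(n_r-1)N_B^{<r}\alpha_r . \tag{2}$$

Finally, suppose that an integer-valued variable $T$ has mean $k+\theta$, with $k$ an integer and $0\le\theta<1$. Then

$$\mathrm{var}(T)=\theta(1-\theta)+\mathrm E\{(T-k)(T-k-1)\}\ge\theta(1-\theta), \tag{3}$$

with equality exactly when $T\in\{k,k+1\}$ almost surely. This is the inequality of Yamada (1961).

## 3 Compatibility conditions

### 3.1 Binary outcomes

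The following Theorem is our main result. It is proved in Appendices A to C.

**Theorem 1.** *Let $p\in(0,1)$, and let $\theta_B$ be the fractional part of $N_Bp$. A vector $\boldsymbol\alpha\in\mathbb R^d$ is compatible with $p$ if and only if*

$$\lambda_r\ge0\quad\text{for }r=1,\dots,d, \tag{4}$$

*and*

$$D_B\ge\frac{\theta_B(1-\theta_B)}{N_B\,p(1-p)}\quad\text{for every nonempty }B\subseteq[d]. \tag{5}$$

The remaining eigenvalue $\lambda_{d+1}=D_{[d]}$ is nonnegative by (5). For $d=1$, Theorem 1 gives the known exchangeable range. One might hope that it suffices to check (5) on complete units, that is, for $B=\{1,\dots,r\}$. The next result shows that every subdesign matters. Its proof is in Appendix D.

**Theorem 2.** *Let $n_*=\min_r n_r$. Suppose that $mp$ is not an integer and that $\min(p,1-p)>1/n_*-1/m$. Then none of the $d+2^d-1$ inequalities in (4) and (5) follows from the others.*

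These hypotheses hold in every design when $0<|p-1/2|<1/(2m)$. The conditions simplify when the ICCs are nonnegative. Corollaries 1 to 4 are proved in Appendix E.

**Corollary 1.** *A vector $\boldsymbol\alpha$ is compatible with every $p\in(0,1)$ if and only if $\alpha_r\ge0$ and $\lambda_r\ge0$ for all $r\in[d]$.*

**Remark 1.** Under a model with independent nested random effects and conditionally independent outcomes, $p(1-p)\alpha_r$ is the variance of the conditional mean given the effects at levels $r,\dots,d$. Such a model forces $\alpha_1\ge\dots\ge\alpha_d\ge0$. Corollary 1 needs no ordering. When a sensitivity analysis varies nonnegative ICCs separately, an eigenvalue check is therefore enough.

**Example 1.** (**Four-level designs**) When $d=3$, compatibility is equivalent to $\lambda_1,\lambda_2,\lambda_3\ge0$ together with (5) for the following seven design effects:

$$
\begin{aligned}
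D_{\{r\}}&=1+(n_r-1)\alpha_r, && r=1,2,3,\\
D_{\{r,s\}}&=1+(n_r-1)\alpha_r+n_r(n_s-1)\alpha_s, && 1\le r<s\le3,\\
D_{\{1,2,3\}}&=1+(n_1-1)\alpha_1+n_1(n_2-1)\alpha_2+n_1n_2(n_3-1)\alpha_3 .
\end{aligned}
$$

### 3.2 A general result for arbitrary marginal distributions

We derive Theorem 1 from a result that also covers ordinal and continuous outcomes. Let $F$ be a distribution function with a finite mean. We call $\boldsymbol\Delta=(\Delta_1,\dots,\Delta_d)$ *attainable* if there are variables $Y_x\sim F$ with

$$\mathrm E|Y_x-Y_{x'}|=\Delta_r\quad\text{whenever }x\text{ and }x'\text{ meet at level }r.$$

The average of $\mathrm E|Y_x-Y_{x'}|$ over all $N_B^2$ ordered pairs in $\Omega_B$, including equal pairs, is

$$L_B=\frac1{N_B}\sum_{r\in B}(n_r-1)N_B^{<r}\Delta_r . \tag{6}$$

Put $H_0=0$, $H_r=L_{\{1,\dots,r\}}$ and $e_r=H_r-H_{r-1}$. The map $\boldsymbol\Delta\mapsto\mathbf e=(e_1,\dots,e_d)$ is linear and invertible (Appendix A). For binary outcomes, $e_r$ is a positive multiple of $\lambda_r$.

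For $u\in[0,1]$, let $\theta$ be the fractional part of $Nu$, and define

$$g_N(u)=2u(1-u)-\frac{2\theta(1-\theta)}{N^2},\qquad G_B=\int_{-\infty}^{\infty}g_{N_B}\{F(t)\}\,dt. \tag{7}$$

The function $g_N$ is the linear interpolant of $2u(1-u)$ at the multiples of $1/N$. Thus $0\le g_N(u)\le2u(1-u)$, so $G_B$ is finite. Also $G_\emptyset=L_\emptyset=0$.

We next describe the extreme distributions. A *relabeling* $\pi$ of $\Omega$ permutes the $n_r$ subunits of each level-$r$ unit, for every $r$. Explicitly,

$$\pi(x)_r=\pi_{r,x_{r+1},\dots,x_d}(x_r),$$

where each $\pi_{r,x_{r+1},\dots,x_d}$ is a permutation of $\{0,\dots,n_r-1\}$. Relabelings form a group and preserve meeting levels. The group is transitive on $\Omega$, and on the ordered pairs that meet at any given level.

Let $\sigma=(\sigma_1,\dots,\sigma_j)$ be a list of distinct levels, with $0\le j\le d$. Put $B_i=\{\sigma_1,\dots,\sigma_i\}$ and $B_0=\emptyset$. Take $U$ uniform on $(0,1)$ and, independently, a uniformly random relabeling $\pi$. With $F^{-1}$ the quantile function, define

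$$V_x=\sum_{i=1}^j\frac{x_{\sigma_i}}{N_{B_i}}+\frac U{N_{B_j}},\qquad Y_x^\sigma=F^{-1}(V_{\pi(x)}). \tag{8}$$

We call the distribution of $(Y_x^\sigma)$ a *lexicographic law*. The random relabeling is the nested scrambling used by Owen (1995). Here the order of the digits in $V_x$ need not agree with the order of nesting.

**Theorem 3.** *For $\boldsymbol\Delta\in\mathbb R^d$, the following statements are equivalent.*

*(a) $\boldsymbol\Delta$ is attainable.*

*(b) $e_r\ge0$ for all $r\in[d]$, and $L_B\le G_B$ for all nonempty $B\subseteq[d]$.*

*(c) $\boldsymbol\Delta$ is attained by a mixture of at most $d+1$ lexicographic laws.*

*The vector $\mathbf e^\sigma$ of the law (8) has $e^\sigma_r=0$ for $r\notin B_j$. Its other coordinates solve the triangular system*

$$\sum_{l=i+1}^j\frac{e^\sigma_{\sigma_l}}{N_{B_i}^{>\sigma_l}}=G_{B_j}-G_{B_i},\qquad i=j-1,\dots,0. \tag{9}$$

The proof is in Appendices A to C. Theorem 3 has two computational consequences.

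**Remark 2.** To generate data, one computes the vectors $\mathbf e^\sigma$ from (9) and writes the target $\mathbf e$ as a convex combination of them. Each cluster is then generated by drawing $\sigma$ with those weights and applying (8). There are 5 lists for $d=2$ and 16 for $d=3$, whatever the cluster size. The method works on the whole compatible region, including its boundary.

**Remark 3.** For rational $p$ and $\boldsymbol\alpha$, compatibility can be decided in time polynomial in the binary length of $(n_1,\dots,n_d,p,\boldsymbol\alpha)$, although (5) has $2^d-1$ inequalities. Appendix C maximizes any linear function over the region in polynomial time. For a rational polytope whose defining inequalities each have polynomial length, polynomial-time optimization implies polynomial-time separation (Grötschel et al., 1988, Chapter 6).

**Example 2.** (**Ranks**) If $F$ is uniform on $(0,1)$, then $1-3\Delta_r$ is Spearman's footrule at level $r$, and $G_B=(1-N_B^{-2})/3$. Substitute the footrule coefficients for $\alpha_r$ in (1) and (2). The calculation leading to (13) below, with $1/3$ in place of $2p(1-p)$, shows that they are attainable exactly when all $\lambda_r\ge0$ and all $D_B\ge1/N_B$.

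### 3.3 Counts, infinite hierarchies and treatment allocation

Marginal models for counts often specify only a mean, a variance and the ICCs. Theorem 1 also decides when such a specification is valid.

**Corollary 2.** *Let $\mu>0$ and $v>0$, and let $\theta_B$ now be the fractional part of $N_B\mu$. There are variables $Y_x\in\{0,1,2,\dots\}$ with mean $\mu$, variance $v$ and correlation matrix $\mathbf R$ if and only if*

$$\lambda_r\ge0,\qquad \mu^2+v\alpha_r\ge0,\qquad N_B\,v\,D_B\ge\theta_B(1-\theta_B)$$

*for all $r\in[d]$ and all $B\subseteq[d]$, including the empty set.*

Next, let $n_1,n_2,\dots\ge2$ be an infinite sequence. The *hierarchical lattice* consists of the sequences $x$ with $0\le x_r<n_r$ and finitely many nonzero coordinates. It is a group under coordinatewise addition modulo $n_r$. On this lattice, the covariance and Yamada conditions reviewed by Kuna et al. (2007, Section 2) are sufficient for all correlations that depend only on the meeting level.

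**Corollary 3.** *A binary random field on the hierarchical lattice with mean $p\in(0,1)$ and correlations $\alpha_1,\alpha_2,\dots$ exists if and only if (4) holds for every $r\ge1$ and (5) holds for every finite nonempty $B$. The field can be chosen to be translation invariant.*

Finally, a treatment assignment is itself a binary array. Suppose that the outcomes in a cluster have mean $\beta_1\mathbf 1+\beta_2\mathbf z$, with $\mathbf z\in\{0,1\}^\Omega$, and positive definite covariance $\mathbf R$. The generalized least squares information for $\beta_2$ is

$$\mathcal I(\mathbf z)=\mathbf z'\mathbf R^{-1}\mathbf z-(\mathbf 1'\mathbf R^{-1}\mathbf z)^2/(\mathbf 1'\mathbf R^{-1}\mathbf 1).$$

**Corollary 4.** *There is an ordering $\sigma$ of $[d]$, depending only on $\mathbf R$, with the following property. For every $0<S<m$, treating the first $S$ observations in the lexicographic order of $(x_{\sigma_1},\dots,x_{\sigma_d})$ maximizes $\mathcal I$ among all assignments that treat $S$ observations.*

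### 3.4 Considerations on unbalanced and crossed designs

The sufficiency in Theorem 1 depends on both balance and nesting. Without either one it can fail, even if (3) is imposed on every subset of the observations. Appendix F proves the following statement.

**Proposition 1.** *In each of the two settings below, there is a common prevalence and a positive semidefinite correlation matrix that satisfy (3) for every subset total, but belong to no binary distribution:*

*(a) a nested exchangeable design with two units, of sizes 2 and 1;*

*(b) a crossed $5\times7$ design with one correlation within rows, one within columns, and one for all other pairs.*

## 4 Applications

### 4.1 Positive ICCs outside the random effects range

Consider three physicians per hospital and ten patients per physician, so that $(n_1,n_2)=(10,3)$. Take $p=0.2$, $\alpha_1=0.05$ and $\alpha_2=0.12$. Because $\alpha_2>\alpha_1$, no model of the type in Remark 1 has these ICCs. However, $\lambda_1=0.95$ and $\lambda_2=0.25$, so Corollary 1 shows that they are compatible.

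Here $\mathbf e=(0.2736,\,2/375)$. Equation (9) gives $\mathbf e^{(1)}=(0.32,0)$ and $\mathbf e^{(2)}=(0,4/15)$, and the empty list gives $(0,0)$. A hospital can therefore be generated as follows.

- With probability $0.125$, all 30 patients share one Bernoulli$(0.2)$ outcome.
- With probability $0.855$, each physician has exactly two patients with events, chosen independently at random.
- With probability $0.020$, a coin with success probability $0.6$ is tossed. On success, the events are the ten patients of one random physician. Otherwise there are no events.

As a check, two patients of the same physician both have events with probability $0.025+0.019+0.004=0.048$. For different physicians the probability is $0.025+0.0342=0.0592$. These values equal $p^2+p(1-p)\alpha_r$ for $r=1,2$.

### 4.2 An incompatibility that complete units do not reveal

Take $n_1=n_2=n_3=3$, $p=1/2$ and $\boldsymbol\alpha=(0.11,\,0.40,\,-0.19)$. The eigenvalues are $0.89$, $0.02$, $5.33$ and $0.20$, so $\mathbf R$ is positive definite. Each correlation is also admissible for a single pair. Table 2 evaluates (5).

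**Table 2.** Design effects and their lower bounds.

| $B$ | $\{1\}$ | $\{2\}$ | $\{3\}$ | $\{1,2\}$ | $\{1,3\}$ | $\{2,3\}$ | $\{1,2,3\}$ |
|---|---|---|---|---|---|---|---|
| $D_B$ | 1.22 | 1.80 | 0.62 | 3.62 | **0.08** | 0.66 | 0.20 |
| Bound | 1/3 | 1/3 | 1/3 | 1/9 | **1/9** | 1/9 | 1/27 |

Every complete unit satisfies its bound, but the subdesign $\{1,3\}$ does not. No binary distribution has these parameters.

## 5 Discussion

We have characterized the ICCs of binary outcomes with a common prevalence in every balanced nested design. For nonnegative ICCs, the customary eigenvalue check is exact. When some ICCs are negative, as they are for balanced treatment assignments, the subdesign bounds supply all further restrictions.

The lexicographic laws are extreme distributions. They establish existence and can be used to stress-test methods that assume only two moments, but their higher moments need not resemble those of real data.

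Our results do not characterize unbalanced designs, crossed designs, or prevalences that vary within a cluster. For an unbalanced nested design, Theorem 1 gives a sufficient condition when applied to a balanced design that contains it. Proposition 1 shows that exact conditions for unbalanced or crossed designs need inequalities of another kind. The crossed case includes the block exchangeable structure of cohort stepped wedge trials (Li et al., 2018), and we leave it open.

## Appendix A. Eigenvalue coordinates and necessity

**Lemma 1.** *The map $\boldsymbol\Delta\mapsto\mathbf e$ is a linear bijection of $\mathbb R^d$, with*

$$e_r=(1-1/n_r)(\Delta_r-H_{r-1}). \tag{10}$$

*Put $w_{B,r}=0$ for $r\in B$ and $w_{B,r}=1/N_B^{>r}$ for $r\notin B$. Then, for every $B\subseteq[d]$,*

$$L_B=\sum_{r=1}^d(1-w_{B,r})\,e_r . \tag{11}$$

*Proof.* Write $L^{(r)}=L_{B\cap\{1,\dots,r\}}$, with $L^{(0)}=0$. By (6),

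$$L^{(r)}=\begin{cases}(1-1/n_r)\Delta_r+L^{(r-1)}/n_r,& r\in B,\\ L^{(r-1)},& r\notin B.\end{cases}$$

Taking $B=[d]$ gives $H_r=(1-1/n_r)\Delta_r+H_{r-1}/n_r$, which is (10). The map is thus triangular with a positive diagonal.

For general $B$, put $K_r=H_r-L^{(r)}$, so that $K_0=0$. Then $K_r=K_{r-1}/n_r$ for $r\in B$, and $K_r=K_{r-1}+e_r$ for $r\notin B$. Hence $K_d=\sum_{r\notin B}e_r/N_B^{>r}$. Since $H_d=\sum_re_r$, Equation (11) follows. ∎

*Proof that (a) implies (b) in Theorem 3.* Put $I_x(t)=1\{Y_x\le t\}$. Then

$$|Y_x-Y_{x'}|=\int|I_x(t)-I_{x'}(t)|\,dt.$$

Fix $B$, and write $N=N_B$, $u=F(t)$ and $T=\sum_{x\in\Omega_B}I_x(t)$. Exactly $2T(N-T)$ ordered pairs in $\Omega_B$ have different indicators. Since $\mathrm E(T)=Nu$, inequality (3) gives

$$\frac{\mathrm E\{2T(N-T)\}}{N^2}=2u(1-u)-\frac{2\,\mathrm{var}(T)}{N^2}\le g_N(u). \tag{12}$$

Integration over $t$ yields $L_B\le G_B$.

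Now take two distinct level-$(r-1)$ units within one level-$r$ unit. Let $a(t)$ and $a'(t)$ be their averages of $I_x(t)$. The proportion of discordant pairs between the two units is $a(1-a')+a'(1-a)$. Within them, the proportions are $2a(1-a)$ and $2a'(1-a')$. The first proportion exceeds the mean of the other two by $(a-a')^2$. Taking expectations and integrating,

$$\Delta_r-H_{r-1}=\int\mathrm E\big[\{a(t)-a'(t)\}^2\big]\,dt\ge0 .$$

By (10), $e_r\ge0$. ∎

## Appendix B. The lexicographic laws

**Lemma 2.** *The array (8) has marginal distribution $F$, and its mean absolute differences depend only on the meeting level. It satisfies $e_r=0$ for $r\notin B_j$, and $L_{B_i}=G_{B_i}$ for $i=0,\dots,j$.*

*Proof.* For fixed $x$, the index $\pi(x)$ is uniform on $\Omega$. Its coordinates are independent uniform digits, so $V_{\pi(x)}$ is uniform on $(0,1)$ and $Y_x^\sigma\sim F$. The law of the array is invariant under relabelings. By transitivity, the law of a pair depends only on its meeting level.

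Let $r\notin B_j$. A relabeling maps two level-$(r-1)$ units within one level-$r$ unit to two units of the same kind. The image units carry the same collection of values of $V$, because $V_x$ does not depend on $x_r$. In the notation of Appendix A, $a(t)=a'(t)$ for all $t$. Hence $e_r=0$.

Next fix $1\le i\le j$, write $B=B_i$ and $N=N_B$, and condition on $\pi$ and $U$. Two distinct members of $\Omega_B$ meet at some level $r\in B$. Their images under $\pi$ meet at the same level, so they differ in coordinate $r$. The map

$$\Omega_B\to\prod_{r\in B}\{0,\dots,n_r-1\},\qquad x\mapsto(\pi(x)_r)_{r\in B},$$

is therefore injective. Both sets have $N$ elements, so it is bijective.

It follows that, as $x$ ranges over $\Omega_B$, the sum of the first $i$ terms of $V_{\pi(x)}$ takes each of the values $0,1/N,\dots,(N-1)/N$ once. The sum of the remaining terms lies in $(0,1/N)$, because

$$\sum_{l=i+1}^j\frac{n_{\sigma_l}-1}{N_{B_l}}=\frac1N-\frac1{N_{B_j}} .$$

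Each interval $(k/N,(k+1)/N)$ thus contains exactly one of the values $V_{\pi(x)}$ with $x\in\Omega_B$.

Now $Y_x^\sigma\le t$ is equivalent to $V_{\pi(x)}\le u=F(t)$. The count $T$ in (12) therefore equals $\lfloor Nu\rfloor$ or $\lfloor Nu\rfloor+1$, for all $\pi$ and $U$. Equality holds in (12) for every $t$, and $L_B=G_B$. The case $i=0$ is trivial. ∎

By (11) and Lemma 2, $\sum_re^\sigma_r=L_{B_j}=G_{B_j}$. Subtracting (11) with $B=B_i$ from this identity gives (9).

## Appendix C. Proofs of Theorems 3 and 1

The following Lemma constructs a dual certificate by a greedy algorithm. The technique goes back to Edmonds (1970) for polymatroids. Versions with set-dependent weights are used in scheduling theory; see Bertsimas and Niño-Mora (1996). We prove the version that we need.

**Lemma 3.** *For every $\mathbf c\in\mathbb R^d$, there are a list $\sigma$ of length $j$ and nonnegative numbers $y_1,\dots,y_j$ and $s_r$, $r\notin B_j$, such that*

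$$\mathbf c'\mathbf e=\sum_{i=1}^jy_iL_{B_i}(\mathbf e)-\sum_{r\notin B_j}s_re_r\qquad\text{for all }\mathbf e\in\mathbb R^d,$$

*where $L_B(\mathbf e)$ is given by (11).*

*Proof.* Let $c^*=\max_rc_r$. If $c^*\le0$, take the empty list and $s_r=-c_r$.

Otherwise, start with a budget $b=c^*$ and slacks $s_r=c^*-c_r\ge0$. Choose $\sigma_1$ with $s_{\sigma_1}=0$. At step $i$, put

$$y_i=\min\Big\{b,\ \min_{r\notin B_i}\frac{s_r}{w_{B_i,r}}\Big\},$$

where a minimum over the empty set is infinite. Replace $b$ by $b-y_i$, and replace each $s_r$ by $s_r-y_iw_{B_i,r}$. If $b=0$, stop with $j=i$. If $b>0$, some $r\notin B_i$ now has $s_r=0$; set $\sigma_{i+1}=r$ and continue. The procedure stops no later than step $d$.

All slacks remain nonnegative. A level has slack zero when it enters the list. Its slack stays zero afterwards, because $w_{B,r}=0$ for $r\in B$. At termination,

$$\sum_iy_i=c^*,\qquad s_r=c^*-c_r-\sum_iy_iw_{B_i,r}.$$

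Therefore $\sum_iy_i(1-w_{B_i,r})=c_r+s_r$ for every $r$. Multiplying by $e_r$, summing over $r$ and using (11) proves the identity. ∎

*Proof of Theorem 3.* Appendix A shows that (a) implies (b), and (c) clearly implies (a). It remains to show that (b) implies (c).

Let $\mathbf e$ satisfy (b), and let $\mathbf c\in\mathbb R^d$. For the list $\sigma$ supplied by Lemma 3,

$$\mathbf c'\mathbf e\le\sum_{i=1}^jy_iG_{B_i}=\mathbf c'\mathbf e^\sigma ,$$

where the equality follows from Lemma 2. No hyperplane therefore strictly separates $\mathbf e$ from the convex hull of the finitely many vectors $\mathbf e^\sigma$. Hence $\mathbf e$ lies in this hull.

By Carathéodory's theorem, $\mathbf e$ is a convex combination of at most $d+1$ of these vectors. The corresponding mixture of lexicographic laws has marginal distribution $F$. Mean absolute differences are linear in the joint law, and $\mathbf e$ determines $\boldsymbol\Delta$, so the mixture attains $\boldsymbol\Delta$. ∎

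*Proof of Theorem 1.* Let $F$ be Bernoulli$(p)$. Condition (ii) of Section 2 is then equivalent to $\Delta_r=2p(1-p)(1-\alpha_r)$, and $G_B=g_{N_B}(1-p)=g_{N_B}(p)$. Using $\sum_{r\in B}(n_r-1)N_B^{<r}=N_B-1$ in (6), and then (10) and (1), we obtain

$$L_B=2p(1-p)\Big(1-\frac{D_B}{N_B}\Big),\qquad e_r=2p(1-p)\,\frac{n_r-1}{m_r}\,\lambda_r . \tag{13}$$

Thus $e_r\ge0$ is (4), and $L_B\le G_B$ is (5). The result follows from Theorem 3. ∎

## Appendix D. Proof of Theorem 2

We work with the equivalent inequalities in Theorem 3(b). The coefficients in (11) are nonnegative. Hence a vector with $e_r<0$ and all other coordinates zero violates only the inequality $e_r\ge0$.

Fix a nonempty $B$, and let $\bar{\mathbf e}$ be the average of $\mathbf e^\sigma$ over all orderings $\sigma$ of $B$. By Lemma 2, $L_B(\bar{\mathbf e})=G_B$, and this number is positive. We claim that $L_C(\bar{\mathbf e})<G_C$ for every other nonempty set $C$. Given the claim, $(1+\varepsilon)\bar{\mathbf e}$ violates only the inequality for $B$ when $\varepsilon>0$ is small.

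Suppose first that $C$ strictly contains $B$. Since $\bar e_r=0$ outside $B$, Equation (11) gives $L_C(\bar{\mathbf e})=G_B$. The number $N_Bp$ is not an integer, because $mp$ is not. The grid of multiples of $1/N_C$ subdivides every interval of the grid of multiples of $1/N_B$. Strict concavity of $2u(1-u)$ then gives $g_{N_C}(p)>g_{N_B}(p)$, as required.

Suppose instead that there is a level $s\in B\setminus C$. Every $\mathbf e^\sigma$ satisfies $L_C\le G_C$, so it suffices to prove strict inequality for one ordering. Take $\sigma_1=s$, and let $T$ count the $x\in\Omega_C$ with $V_{\pi(x)}\le1-p$. By hypothesis,

$$1/n_s-1/N_B\le1/n_*-1/m<\min(p,1-p).$$

Every $x\in\Omega_C$ has $x_s=0$. Consider two relabelings.

- If $\pi$ is the identity, then $V_{\pi(x)}\le1/n_s-1/N_B+U/N_B$ on $\Omega_C$. Hence $T=N_C$ when $U$ is near zero.
- If $\pi$ reverses the digit at level $s$, then $V_{\pi(x)}\ge1-1/n_s+U/N_B$ on $\Omega_C$. Hence $T=0$ when $U$ is near one.

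Both events have positive probability, and $N_C\ge2$. Thus $T$ is not confined to two consecutive integers. Inequality (12) is strict for $t\in[0,1)$, so $L_C(\mathbf e^\sigma)<G_C$. ∎

## Appendix E. Proofs of the Corollaries

*Proof of Corollary 1.* If all $\alpha_r\ge0$, then $D_B\ge1$. Inequality (3) for a binomial variable gives $N_Bp(1-p)\ge\theta_B(1-\theta_B)$, so (5) holds for every $p$.

Conversely, for $B=\{r\}$ and $p<1/n_r$, condition (5) reads

$$1+(n_r-1)\alpha_r\ge(1-n_rp)/(1-p).$$

Letting $p\to0$ gives $\alpha_r\ge0$. ∎

*Proof of Corollary 2.* Necessity follows from positive semidefiniteness, from $\mathrm E(Y_xY_{x'})\ge0$, and from (3).

For sufficiency, choose an integer $K\ge2$ with $K>m\mu$ and $K\ge(v+\mu^2)/\mu$. Add a new lowest level by replacing each observation with a group of $K$ binary variables of mean $p=\mu/K$. Prescribe the product moment

$$u_0=\frac{v+\mu^2-\mu}{K(K-1)}$$

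within a group, and $u_r=(\mu^2+v\alpha_r)/K^2\ge0$ between groups that meet at level $r$. We check Theorem 1 for the enlarged design.

On vectors that sum to zero in each group, the prescribed covariance matrix acts as multiplication by $p-u_0$. This number is nonnegative because $K\mu\ge v+\mu^2$. On vectors that are constant in each group, the matrix acts as $v\mathbf R/K$. That matrix is positive semidefinite, since the hypothesis for $B=[d]$ gives $\lambda_{d+1}\ge0$. So (4) holds.

If a subdesign keeps the new level, its total has prescribed mean $N_B\mu$ and variance $N_BvD_B$ for some $B\subseteq[d]$. It satisfies (3) by hypothesis.

If a subdesign omits the new level, its size $N$ is at most $m$. Then $Np<1$, and (3) reduces to nonnegativity of the prescribed value of $\mathrm E\{T(T-1)\}$. That value is a sum of terms $u_r$ with $r\ge1$, so it is nonnegative.

Theorem 1 supplies the binary array. Its group totals have the required mean, variance and correlations. ∎

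*Proof of Corollary 3.* Necessity follows by restricting the field to the first $d$ levels.

For sufficiency, Theorems 1 and 3 give, for each $d$, a law on the first $d$ levels that has the required moments and is invariant under relabelings. Extend the array by zeros to the whole lattice. The space of binary arrays on a countable set is compact and metrizable, so a subsequence of these laws converges weakly. The limit has the required moments, since each moment involves at most two coordinates.

A fixed translation acts as a relabeling of the first $d$ levels for all large $d$. The limit is therefore translation invariant. ∎

*Proof of Corollary 4.* If $\mathbf z$ has $S$ ones, a uniformly random relabeling of $\mathbf z$ has Bernoulli$(S/m)$ marginals. For this array, $H_r=2(\|\mathbf z\|^2-\|\mathbf P_r\mathbf z\|^2)/m$. Consequently

$$e_r=\frac2m\|(\mathbf P_{r-1}-\mathbf P_r)\mathbf z\|^2,\qquad\mathcal I(\mathbf z)=\frac m2\sum_{r=1}^d\frac{e_r}{\lambda_r}.$$

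The sum $\sum_re_r=2S(m-S)/m^2$ is fixed by $S$. Maximizing $\mathcal I$ is thus equivalent to maximizing $\mathbf c'\mathbf e$ with $c_r=A+1/\lambda_r$, for any constant $A$.

The initial slacks in Lemma 3 do not depend on $A$. For large $A$, the budget is not exhausted before step $d$. The algorithm then returns an ordering $\sigma$ of all the levels, and this ordering does not involve $S$. By Appendix C, $\mathbf c'\mathbf e\le\mathbf c'\mathbf e^\sigma$.

For the Bernoulli$(S/m)$ distribution, the array (8) is a random relabeling of the indicator of the last $S$ observations in the stated order. Reversing all digits is a relabeling, and it maps the last $S$ observations to the first $S$. That assignment therefore attains the bound. ∎

## Appendix F. Proof of Proposition 1

(a) Let $Y_1$ and $Y_2$ form one unit and $Y_3$ the other. Take $p=1/2$, $\alpha_1=0$ and $\alpha_2=0.7$. The leading principal minors of the correlation matrix are $1$, $1$ and $0.02$, so it is positive definite. Every subset total has at least the binomial variance, so (3) holds. A binary distribution with these moments would have

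$$\Pr(Y_1\ne Y_2)=0.5>0.15+0.15=\Pr(Y_1\ne Y_3)+\Pr(Y_2\ne Y_3),$$

which is impossible.

(b) Start from the following law on a $5\times7$ array. With probability $1/2$, the ones fill two random rows, and otherwise they fill two random columns. Then $p=12/35$. The grand total $S$ equals 14 or 10, with mean 12 and variance 4.

We first show that (3) is strict for every subset of $N\ge2$ cells. Suppose that the total $T$ of such a subset is confined to two consecutive integers. Let $a_1\le\dots\le a_5$ be its row counts. Then $(a_4+a_5)-(a_1+a_2)\le1$. This forces $a_2=a_3=a_4$ and $a_5-a_1\le1$, so $N\equiv0,\pm1\pmod5$. The same argument for columns gives $N\equiv0,\pm1\pmod7$.

The two conditional means $2N/5$ and $2N/7$ differ by at most one, so $N\le8$. The only remaining possibility is $N=6$, with row counts $(1,1,1,1,2)$ and column counts $(0,1,1,1,1,1,1)$. But then $T$ takes both the values 3 and 1, a contradiction.

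Now keep $p$ fixed and multiply the three mean absolute differences by $1+\varepsilon$. This multiplies the variance of every contrast by $1+\varepsilon$. The constant vector remains an eigenvector of the covariance matrix, and the prescribed variance of $S$ decreases strictly from 4. For small $\varepsilon>0$, the matrix is still positive semidefinite and all the finitely many inequalities (3) still hold.

Suppose that a binary array had these moments. Each contrast $Y_{ab}-Y_{ab'}-Y_{a'b}+Y_{a'b'}$ has variance zero under the starting law, and so it still has mean and variance zero. Almost surely, then, $Y_{ab}=f_a+h_b$ for some $f$ and $h$. The ranges of $f$ and $h$ are each 0 or 1, and their sum is at most 1. Hence one of them is constant, and $S$ is a multiple of 5 or of 7.

No such multiple lies strictly between 10 and 14. Since $\mathrm E(S)=12$, we get $\mathrm{var}(S)\ge4$, a contradiction. ∎
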